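\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\title{Matrix products and the halting problem:\\ Why continuous-time joint replenishment is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joint replenishment with constant demand rates is the basic model of coordinated ordering. Policies within about two percent of optimality have been available since the 1980s, and the optimum can now be approximated to any accuracy. Exact optimization is known to be NP-hard when every item must be ordered at equal intervals. We show that, without this restriction, it is undecidable. There is a fixed cyclic policy, for a fixed number of items, such that no algorithm can tell from the cost coefficients whether this policy is optimal. The model is the classical one, with a single joint ordering cost, linear holding costs, and no capacities. The coefficients are real algebraic numbers. It follows that the shortest cycle that improves on a given policy obeys no computable bound, and that there is an instance whose solution would decide the Riemann hypothesis. The proof tunes the coefficients so that the small shifts of order times that one replenishment cycle passes on to the next carry out a product of prescribed matrices.
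\end{abstract}

\section{Introduction}

A firm that buys several products from one supplier can save fixed costs by ordering them together. In return, it has to order some of them earlier or later than it otherwise would. How hard is it to strike this balance optimally? With constant demand rates, the whole problem is described by two numbers per product and one for the supplier. The known hardness results for this setting concern a planner who commits to ordering each product at equal intervals. In this paper we drop that commitment and ask about the true optimum. We prove that no algorithm can recognize it, however much time it is given.

\subsection{The Single-Item Model}
An item has a constant demand rate, a fixed cost $K$ per order, and a linear holding cost, and shortages are not allowed. It is never useful to order before the stock runs out. A \emph{gap} of length $g$ between consecutive orders therefore costs $K+Hg^2$, where $H$ is half the product of the demand rate and the unit holding cost. The average cost is smallest when all gaps equal $\sqrt{K/H}$ \citep{Harris}. It helps to think of the item as a chain of springs of stiffness $H$.

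\subsection{The Joint Replenishment Problem}
In the joint replenishment problem (JRP), items $i=1,\dots,n$ have coefficients $K_i,H_i>0$, and a further cost $K_0>0$ is paid at every time at which at least one item is ordered. A \emph{policy} gives each item an unbounded, locally finite set of order times in $[0,\infty)$ that contains $0$. Its average cost is the upper limit, as $T\to\infty$, of the cost accrued in $[0,T]$ divided by $T$. We write $\OPT$ for the infimum over all policies. A policy is \emph{cyclic} if it repeats periodically from some time on.

A \emph{schedule} of length $T$ is a finite plan in which all items are ordered at $0$ and at $T$, the orders at $T$ being free. Schedules can be repeated and policies can be truncated, so
\begin{equation}\label{eq:finite}
\OPT<z\quad\Longleftrightarrow\quad\text{some schedule of some length $T$ costs less than $zT$.}
\end{equation}

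The number $\OPT$ is the benchmark of the power-of-two policies of \citet{Roundy} and \citet{JMM}. \citet{Segev25} recently gave an efficient approximation scheme for it. \citet{AK} proved that optimal policies exist in a more general model, and showed that in that model they need not be cyclic.

\subsection{Main Results}
Previous lower bounds for constant demand restrict each item to a single period. For integer periods, \citet{ST} showed that two items suffice for the problem to be as hard as factoring. For the variant in which empty joint orders are charged, they also proved NP-hardness under randomized reductions, assuming the Riemann hypothesis. With many items, strong NP-hardness is due to \citet{CY} for integer periods and to \citet{TY} for real periods. None of these results addresses $\OPT$, and to our knowledge it has been open whether $\OPT$ can be determined exactly at all.

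Our inputs are real algebraic numbers, each given by an integer polynomial and an isolating interval.

\begin{theorem}\label{thm:main}
There are an integer $n$ and a cyclic policy $\Pi$ for $n$ items with the following property. From any Turing machine one can compute positive algebraic coefficients $K_0,\dots,K_n,H_1,\dots,H_n$ such that $\Pi$ is optimal if and only if the machine does not halt.
\end{theorem}

\begin{corollary}\label{cor:main}
For this $n$ and $\Pi$, and for algebraic data, the following hold.
\begin{itemize}
\item[\rm(a)] The question ``is $\OPT<z$?'' is complete for the recursively enumerable sets.
\item[\rm(b)] No computable function of the coefficients bounds the number of orders per cycle that a cyclic policy needs in order to beat $\Pi$, when $\Pi$ is not optimal.
\item[\rm(c)] There is an instance for which $\Pi$ is optimal if and only if the Riemann hypothesis is true.
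\end{itemize}
\end{corollary}

Thus the optimal cost, which can be approximated efficiently, cannot be compared exactly with a given number. The theorem needs no unproved hypothesis. The constant $n$ is large, and our proof does not yield rational coefficients.

Several ingredients come from earlier work. Heavily weighted items are used to fix order intervals in the three hardness papers above. Encoding word equations by matrix products goes back to \citet{Paterson}, and related undecidability proofs were given by \citet{BT} and \citet{BJKP}. That arithmetic progressions have the smallest union when they are aligned is a theorem of Rogers \citep[see][]{HR}; we prove a strict form of it for our progressions. Our lower bound is a duality argument, a tool that \citet{AK} developed for this problem in a different form. The new step is to realize arbitrary products of matrices near the identity exactly, within the JRP.

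Section~\ref{sec:halting} derives Theorem~\ref{thm:main} from this realization. Section~\ref{sec:instance} describes the instance, Section~\ref{sec:tuning} chooses its coefficients, and Section~\ref{sec:lower} shows that no unintended policy does better. Section~\ref{sec:conclusion} concludes. An arithmetic lemma is proved in the appendix.

\section{Joint Replenishment Is At Least As Hard As Halting}\label{sec:halting}

For matrices $M_\sigma$ and a word $w=\sigma_1\cdots\sigma_t$, we write $M_w=M_{\sigma_1}\cdots M_{\sigma_t}$. Distances between matrices are measured in the spectral norm.

\subsection{A Sign Problem For Matrices Near The Identity}
Our instances can only multiply symmetric matrices that are very close to the identity. We first show that this is enough.

\begin{lemma}\label{lem:matrix}
There is an integer $r_0$ such that, for every $\delta>0$, there are $r_0$ symmetric rational $34\times34$ matrices $M_\sigma$ within $\delta$ of the identity with the following property. From any Turing machine one can compute rational vectors $u,v$ such that $u^TM_wu\ge0$ and $v^TM_wv\ge0$ for all words $w$, and such that $u^TM_wv<0$ for some $w$ if and only if the machine halts.
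\end{lemma}

\begin{proof}
A queue automaton has finitely many transitions. Each goes from a source state to a target state and either appends a symbol to the queue, removes a specified symbol from its front, or leaves the queue alone. Such automata simulate tag systems, which are universal \citep{CM}. Hence there is a fixed automaton, with initial state $q_0$, and a computable map from Turing machines to nonempty words $x$, such that the machine halts if and only if the automaton can empty a queue that initially holds $x$. Add a state $q_f$, reachable from every other state without touching the queue.

For a word $w$ of transitions, let $\mathrm{src}(w)$, $\mathrm{tgt}(w)$, $\mathrm{in}(w)$, and $\mathrm{out}(w)$ list the source states, target states, appended symbols, and removed symbols. The machine halts if and only if some $w$ satisfies
\begin{equation}\label{eq:words}
q_0\,\mathrm{tgt}(w)=\mathrm{src}(w)\,q_f,\qquad x\,\mathrm{in}(w)=\mathrm{out}(w).
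\end{equation}
Indeed, a run that empties the queue, followed by a step to $q_f$, is a solution. Conversely, the shortest prefix of a solution that removes $|x|$ more symbols than it appends is such a run.

\paragraph{Testing equality of words.}
Number the states and symbols $1,\dots,N$, and take a prime $p>1+N^2$. Put $A_c=I+p^{-1}(1,c)^T(1,c)$ and $e=(0,1)^T$. For a nonempty word $Y$ with first letter $c$, the integer vector $p^{|Y|}A_Ye$ is, modulo $p$, a nonzero multiple of $(1,c)^T$. After cancelling a common prefix, we see that $\det(A_Ye,A_{Y'}e)=0$ if and only if $Y=Y'$.

Let $d_1(w)$ and $d_2(w)$ be these determinants for the two equations in \eqref{eq:words}. The determinant is bilinear, so $d_i(w)=x_i^TN^{(i)}_wy_i$ for computable vectors $x_i,y_i\in\mathbb{Q}^4$, where
\[
N^{(1)}_\sigma=A_{\mathrm{tgt}(\sigma)}\otimes A_{\mathrm{src}(\sigma)},\qquad N^{(2)}_\sigma=A_{\mathrm{in}(\sigma)}\otimes A_{\mathrm{out}(\sigma)} .
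\]
If $w$ has $n_1$ transitions and $d_i(w)\ne0$, then $d_i(w)^2\ge c\,p^{-4n_1}$, where $c=p^{-2|x|-4}$.

\paragraph{From equations to signs.}
Take a rational $\epsilon\in(0,1)$, an integer $l$ with $(1-\epsilon)^l\le p^{-4}$, and a rational $\epsilon'\in(0,\epsilon)$ with $(1-\epsilon')^l(1+\epsilon)\ge1$. Give each transition $\sigma$ the matrix
\[
(N^{(1)}_\sigma\otimes N^{(1)}_\sigma)\oplus(N^{(2)}_\sigma\otimes N^{(2)}_\sigma)\oplus[1+\epsilon]\oplus[1],
\]
and add a padding letter with matrix $I_{32}\oplus[(1-\epsilon)(1-\epsilon')]\oplus[1-\epsilon]$. These matrices are symmetric. They are within $\delta$ of $I$ if $p$ is large and $\epsilon$ is small. Let $u=(x_1\otimes x_1,x_2\otimes x_2,c,c)$ and $v=(y_1\otimes y_1,y_2\otimes y_2,1,-1)$. Then $u^TM_wu$ and $v^TM_wv$ are sums of squares and positive numbers.

For a word with $n_1$ transitions and $n_0$ padding letters,
\[
u^TM_wv=d_1^2+d_2^2+c\,(1-\epsilon)^{n_0}\bigl[(1+\epsilon)^{n_1}(1-\epsilon')^{n_0}-1\bigr].
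\]
A solution of \eqref{eq:words} with enough padding makes this negative. Conversely, if it is negative, then so is the bracket, which forces $n_0>ln_1$. Then $d_1^2+d_2^2<c\,p^{-4n_1}$, so $d_1=d_2=0$.
\end{proof}

\subsection{From Matrix Products To Replenishment}
The rest of the paper proves the following statement.

\begin{proposition}\label{prop:realize}
For all $k\ge2$ and $r\ge1$ there are $n$, $\delta>0$, and a cyclic policy $\Pi$ for $n$ items with the following property. Let $M_1,\dots,M_r$ be symmetric rational matrices of order $k-1$ within $\delta$ of $I$, and let $u_1,\dots,u_r$ be rational vectors of norm at most $\delta$. Put $M_0=I$ and $u_0=0$. Then one can compute an $n$-item instance with algebraic coefficients such that:
\begin{itemize}
\item[\rm(a)] If $u_\sigma^TM_wu_{\sigma'}\ge0$ for all $\sigma,\sigma',w$, then $\Pi$ is optimal.
\item[\rm(b)] If $u_\sigma^TM_wu_{\sigma'}<0$ for some $\sigma,\sigma'$ and some word $w$ whose letters all have zero vectors, then $\Pi$ is not optimal.
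\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Take $k=35$, $r=r_0+2$, and the resulting $\delta$. Give $r_0$ letters the matrices of Lemma~\ref{lem:matrix} and zero vectors. Give the other two letters the identity matrix and small positive multiples of $u$ and $v$. By symmetry of the matrices, $v^TM_wu$ is the value of $u^TM_wv$ at the reversed word. So case (a) applies if the machine does not halt, and case (b) applies if it does. This proves the theorem.

The first-order theory of the real numbers is decidable \citep{Tarski}. One can therefore decide whether a schedule, or a cyclic policy, with a given number of orders has average cost below $z$. Together with \eqref{eq:finite} and the theorem, this gives parts (a) and (b) of the corollary. For part (c), use a machine that halts if and only if the Riemann hypothesis fails, for instance one that searches for a violation of the criterion of \citet{Lagarias}.
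\end{proof}

\section{The Instance}\label{sec:instance}

The idea is as follows. Very stiff items divide time into cycles of length close to $1$. In each cycle, some light items choose between two ordering frequencies, and the good joint choices are the letters $0,\dots,r$. Another $k$ light items, the bridges, skip the boundaries between cycles. Through them, a small shift of the order times in one cycle is passed on to the next. We arrange that letter $\sigma$ multiplies this shift by a multiple of $M_\sigma$, reflects none of it, and emits a new shift given by $u_\sigma$.

\subsection{Combs}
The \emph{comb} with count $m$ is $C_m=\frac1m\ZZ$. Its points are its \emph{teeth}, and the tooth $i/m$ is even or odd according as $i$ is. Fix primes $7\le a_1<\dots<a_k<a'_1<\dots<a'_k$. We use the following combs. The \emph{core} of a comb is a divisor of its count that will determine which teeth it shares with the others.
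\begin{center}
\begin{tabular}{lll}
\hline
Name & Count & Core\\
\hline
ground & $m_0$ & $2$\\
rail $j$, for $j=1,\dots,k$ & $m_j$ & $2a_j$\\
partner of rail $j$ & & $a_ja'_j$\\
bias pair & $m_*$ and $m_*+3$ & $3$ and $6$\\
switch pair $f\in F$ & $m_f$ and $m_f+1$ & see below\\
three masters & & none\\
\hline
\end{tabular}
\end{center}
A switch pair consists of a \emph{link} and a \emph{blank}. The core $s$ of the link is one of
\[
a_j,\quad 2a_j,\quad 3a_j\quad(1\le j\le k),\qquad\qquad a_ia_j,\quad a'_ia'_j\quad(i<j).
\]
The blank has core $1$ if $s$ is even and core $2$ if $s$ is odd. For each $s$ there are two switch pairs. The link has the lower count in one of them and the higher count in the other.

Let $\cN$ be the union of all combs, and let $\rho=|\cN\cap[0,1)|$. For the bias pair or a switch pair, with counts $m<m'$, put
\[
\Delta=\frac1m-\frac1{m'},\qquad P(g)=\Bigl(g-\frac1m\Bigr)\Bigl(g-\frac1{m'}\Bigr).
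\]
We write $\Delta_*$ and $\Delta_f$ when the pair must be named. An increasing sequence in $\cN$ \emph{follows the pair} if each step joins consecutive teeth of $C_m$ or of $C_{m'}$. Such a sequence visits every common tooth in its range and changes combs only there.

\begin{lemma}\label{lem:combs}
The counts can be chosen, distinct and larger than $4$, so that the following hold.
\begin{itemize}
\item[\rm(a)] Two combs other than masters intersect in $C_g$, where $g$ is the greatest common divisor of their cores. The greatest common divisor of all counts is $1$.
\item[\rm(b)] If each comb is translated arbitrarily, the union has at least $\rho$ points modulo $1$. Equality requires a point common to all translates.
\item[\rm(c)] There is $\gamma>0$ with this property for every pair. An increasing sequence in $\cN$ that starts and ends at integers and visits no other integer either follows the pair, or its step lengths satisfy $\sum P(g)\ge\gamma\sum(1+g)^2$.
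\item[\rm(d)] The only translates of $\frac2{m_j}\ZZ$ contained in $\cN$ are the even teeth and the odd teeth of rail $j$.
\end{itemize}
\end{lemma}

The proof is in the appendix. From now on the combs are fixed. The combs other than the ground and the masters are called \emph{ordinary}, and $V$ is the set of their teeth in $(0,1)$.

\subsection{Items}
Let $K_0=1$, and let $\lambda$ be a large parameter. Each comb $C_m$ has a \emph{rigid} item with $K_m=H_m/m^2$, where
\[
H_m=\lambda^5\ \text{ for the ground},\qquad H_m=\lambda^2\omega_m\ \text{ for ordinary combs},\qquad H_m=\lambda\ \text{ for masters}.
\]
The positive weights $\omega_m$ are chosen later. The remaining items are \emph{light}:
\begin{itemize}
\item \emph{Bridge} $j$, for $j=1,\dots,k$, has $H=h_j$ and $K=h_j(2/m_j)^2$.
\item The \emph{bias item} has $H=h_*$ and $K=h_*/(m_*(m_*+3))+\kappa$, with $\kappa$ small.
\item \emph{Switch} $(\sigma,f)$, for $1\le\sigma\le r$ and $f\in F$, has tiny coefficients $H=h_{\sigma f}$ and $K=K_{\sigma f}$. These amounts are subtracted from the coefficients of the rigid item of $C_{m_f}$. Thus, as long as the switch is ordered together with that item, its presence changes nothing.
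\end{itemize}

To compare a schedule with a target rate, we give each item a price $\pi_i$ per unit of time. It is $2H_i/m$ for the rigid item of $C_m$ and for a switch with $m_f=m$. It is $4h_j/m_j$ for bridge $j$, and $h_*(1/m_*+1/(m_*+3))$ for the bias item. The target is $z=\rho+\sum_i\pi_i+\zeta$, with $\zeta$ small. It does not depend on the switches. With the \emph{reduced costs} $c_i(g)=K_i+H_ig^2-\pi_ig$, the \emph{excess} of a schedule is
\begin{equation}\label{eq:excess}
\text{cost}-zT=\sum_i\ \sum_{\text{gaps of }i}c_i(g)+(\text{number of order times in }[0,T))-(\rho+\zeta)T .
\end{equation}
Before the switches are split off, a rigid item has $c_i(g)=H_m(g-1/m)^2$. A bridge has $c_i(g)=h_j(g-2/m_j)^2$, and the bias item has $c_i(g)=h_*P(g)+\kappa$.

\subsection{The Cost Of One Cycle}
A \emph{cycle} has one order time for each $x\in\cN\cap[0,1]$, and the rigid item of $C_m$ is ordered at the times that belong to its teeth. The time of $x$, measured from the start of the cycle, is written as
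\[
(1+\ell)x+y(x),\qquad y(0)=y(1)=0 .
\]
We collect these variables in $X=(\ell,y)$. The squared gaps along $C_m$ add up to $(1+\ell)^2/m+Y_m(y,y)$, where $Y_m(y,y')$ is the sum, over consecutive teeth of $C_m$, of the products of the increments of $y$ and $y'$. We abbreviate $Y_m(y,y)$ to $Y_m(y)$.

A \emph{pattern} $\alpha=(e,S,O)$ says when the light items are ordered:
\begin{itemize}
\item In the $i$th third of the cycle, the bias item uses $C_{m_*}$ if $e_i=0$, and $C_{m_*+3}$ if $e_i=1$.
\item Switch $(\sigma,f)$ uses $C_{m_f+1}$ if it belongs to $S$, and $C_{m_f}$ otherwise.
\item Bridge $j$ uses the odd teeth of rail $j$ if $j\in O$, and the even teeth otherwise.
\end{itemize}
The \emph{letter} $\sigma\in\{0,\dots,r\}$ is the pattern with $e=(0,1,0)$, $O=\{1,\dots,k\}$, and $S=\{(\sigma',f):\sigma'\le\sigma\}$.

Let $E_\alpha(X)$ be the contribution of the cycle to \eqref{eq:excess}, omitting the gaps of bridges that cross its ends. The reduced costs of the bias item are read off from $P(g)=(g-1/m)^2+\Delta(g-1/m)=(g-1/m')^2-\Delta(g-1/m')$. For $S=\emptyset$ we obtain
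\begin{equation}\label{eq:E}
E_\alpha(X)=\sum_mH_m\Bigl(\frac{\ell^2}{m}+Y_m(y)\Bigr)+L_\alpha(X)+2h_*\Delta_*\,v_e^Ty+l_e\,\ell+\kappa(m_*+|e|)-\zeta .
\end{equation}
Here $L_\alpha$ is a positive semidefinite form in $\ell$ and $y|_V$ that comes from the light items, and $l_e=h_*\Delta_*(1-2|e|/3)-\rho-\zeta$. Moreover,
\[
v_e=(e_2-e_1)\one_{1/3}+(e_3-e_2)\one_{2/3},
\]
where $\one_x$ is the unit vector at $x$. Each switch $(\sigma,f)\in S$ adds to \eqref{eq:E} the amount
\begin{equation}\label{eq:D}
K_{\sigma f}+h_{\sigma f}D_f(X),\qquad D_f(X)=-\Delta_f(1+\ell)^2+Y_{m_f+1}(y)-Y_{m_f}(y).
\end{equation}

Consecutive cycles interact only through the bridges on odd teeth. Put
\[
p_j=\ell/m_j+y(1/m_j),\qquad q_j=\ell/m_j-y(1-1/m_j).
\]
The gap of bridge $j$ that crosses into the next cycle has reduced cost $h_j(q_j+p'_j)^2$, where the prime refers to the next cycle. For every multiplier $\mu_j$,
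\begin{equation}\label{eq:dual}
h_j(q_j+p_j')^2\ \ge\ \Bigl(2\mu_jq_j-\frac{\mu_j^2}{2h_j}\Bigr)+\Bigl(2\mu_jp'_j-\frac{\mu_j^2}{2h_j}\Bigr),
\end{equation}
with equality if and only if $\mu_j=h_j(q_j+p'_j)$. Given multipliers $\mu,\mu'\in\RR^k$ at its two ends, a cycle with pattern $\alpha$ is therefore charged at least
\begin{equation}\label{eq:chi}
\chi_\alpha(\mu,\mu')=\min_X\Bigl\{E_\alpha(X)+\sum_{j\in O}\Bigl(2\mu_jp_j+2\mu'_jq_j-\frac{\mu_j^2+\mu_j'^2}{2h_j}\Bigr)\Bigr\}.
\end{equation}
For letters we write $E_\sigma$ and $\chi_\sigma$.

\section{Choosing The Coefficients}\label{sec:tuning}

We make our choices in this order: a bound $\bar h$ on the sum of $H_i$ over the light items; limiting values of $\omega_m$, $h_*$, and $h_j$; the parameter $\lambda$; the scale $\beta$ of the switches; and finally $\delta$. The bound $\bar h$ depends only on the combs and is specified in Section~\ref{sec:lower}. Unless stated otherwise, $O(\cdot)$ and $o(\cdot)$ refer to $\lambda\to\infty$.

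\subsection{The Limiting Network}
For $v\in\RR^V$, let $Gv$ be the minimizer of $\sum_{m\text{ ordinary}}\omega_mY_m(y)-2v^Ty$ subject to $y(0)=y(1/2)=y(1)=0$. The matrix $G$ is the Green's function of a resistor network. It is symmetric, nonnegative, and invariant under $x\mapsto1-x$. Put
\[
\varphi_j=G\one_{1/m_j},\qquad\tilde\varphi_j=G\one_{1-1/m_j},\qquad\psi=G(\one_{1/3}-\one_{2/3}).
\]
For an ordinary comb, let $J_m\in\RR^{k(k+2)}$ have the coordinates $Y_m(\varphi_i,\varphi_j)$ and $Y_m(\varphi_i,\tilde\varphi_j)$ for $i\le j$, and $Y_m(\varphi_j,\psi)$ for all $j$.

\begin{lemma}\label{lem:network}
There are positive weights $\omega_m$ and a number $\epsilon>0$ such that the following hold.
\begin{itemize}
\item[\rm(a)] The vectors $J_{m_f+1}-J_{m_f}$, for $f\in F$, span $\RR^{k(k+2)}$, and some combination of them with all coefficients positive is zero.
\item[\rm(b)] The value $\varphi_i(1-1/m_j)$ equals $\epsilon$ for $i\neq j$ and exceeds $\epsilon$ for $i=j$. The values with $i<j$ have a nonsingular Jacobian with respect to the weights of the links with cores $a'_ia'_j$, where links with the same core have the same weight.
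\item[\rm(c)] $G(1/3,2/3)<G(1/3,1/3)/2$.
\item[\rm(d)] On each rail, $\psi$ is not identically zero, and its value at every odd tooth is the mean of its values at the two neighboring teeth.
\end{itemize}
\end{lemma}

\begin{proof}
Give the rails, the bias pair, and the blanks weight $1$, and give the partners a small weight $\epsilon_0$. The weights of the links will be much smaller still.

By Lemma~\ref{lem:combs}(a), a blank shares no tooth in $(0,1)$ with another ordinary comb, except possibly $1/2$. So all the functions $\varphi_j,\tilde\varphi_j,\psi$ vanish on it, and its vector $J_m$ is zero.

The \emph{contacts} of a link are its teeth that lie on a rail, a partner, or the bias pair. They form $C_s$ for $s=a_j$ and $s=2a_j$. For the other cores they form the union of the combs $C_a$ over the two primes $a$ dividing $s$. Any other tooth of the link is shared, among ordinary combs, only with the second link of the same core. Our functions are therefore affine along the link between contacts. On them, $mY_m$ equals
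\[
\mathcal Y_s(y,y')=\sum_{\text{consecutive contacts }x<x'}\frac{(y(x')-y(x))(y'(x')-y'(x))}{x'-x}.
\]
After the other teeth of the links are eliminated, the network depends linearly on the link weights and remains nondegenerate when they are zero.

\paragraph{Spanning.}
The two switch pairs with core $s$ contribute a positive and a negative multiple of one vector, whose coordinates are given by $\mathcal Y_s$. It suffices to show that these $k(k+2)$ vectors are independent. Independence is an open condition, so we may check it with link weights zero and in the limit $\epsilon_0\to0$.

There, $\psi$ is supported on the bias pair, and $\varphi_j$ on rail $j$ and its partner. On the rail, $\varphi_j$ is positive in $(0,1/2)$ and zero in $[1/2,1]$. On the partner, it interpolates its values on $C_{a_j}$, so it is positive in $(0,1/2+1/(2a_j))$. The function $\tilde\varphi_j$ is its mirror image. We now go through the coordinates.
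\begin{itemize}
\item The coordinate $(\varphi_j,\psi)$ vanishes unless $s=3a_j$. For that core it is negative. Indeed, $\psi(1/3)>0$, and since $a_j\ge7$, the contacts next to $1/3$ lie in $(0,1/2)$ and those next to $2/3$ lie in $(1/2,1)$.
\item For $i<j$, the coordinates $(\varphi_i,\varphi_j)$ and $(\varphi_i,\tilde\varphi_j)$ vanish unless $s=a_ia_j$ or $s=a'_ia'_j$. For these cores every term of the sums is nonpositive. For $s=a_ia_j$ the first coordinate is negative. The second is zero, because the two contacts next to $1/2$ are mirror images and so have the same denominator. For $s=a'_ia'_j$ the second coordinate is negative, because the open interval of length $1/a_k$ centered at $1/2$ contains contacts of both denominators.
\item Of the coordinates $(\varphi_j,\varphi_j)$ and $(\varphi_j,\tilde\varphi_j)$, the core $2a_j$ makes the first positive and the second zero. The core $a_j$ makes the second negative, through the step across $1/2$. These two cores contribute to no other coordinate.
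\end{itemize}
The matrix is thus block triangular with nonsingular diagonal blocks. Fix $\epsilon_0$ so small that it remains nonsingular and that $\mathcal Y_{a'_ia'_j}(\varphi_i,\tilde\varphi_j)$ remains negative. Then (a) holds for all small link weights.

\paragraph{The remaining properties.}
At zero link weights, $\varphi_i(1-1/m_j)$ is zero for $i\ne j$. It is positive for $i=j$, because the partner joins the two halves of the rail. Its derivative with respect to $\omega_m$ is $-Y_m(\varphi_i,\tilde\varphi_j)$. Among the cores $a'_ia'_j$, this gives a positive diagonal Jacobian. Give these links weights $\epsilon w_{ij}$ and all other links weight $\epsilon^2$. For small $\epsilon$, the implicit function theorem provides $w_{ij}>0$ with $\varphi_i(1-1/m_j)/\epsilon=1$ for all $i\ne j$. This proves (b).

At zero link weights, the network on $\{1/3,2/3\}$ has diagonal entries $6/m_*+9/(m_*+3)$ and off-diagonal entries $-3/m_*$. The ratio of their absolute values exceeds $2$. Hence (c) holds for small $\epsilon$.

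Finally, $\psi(1-x)=-\psi(x)$. On $(0,1/2)$, therefore, $\psi$ solves a Dirichlet problem with a positive source at $1/3$. It is positive on rail $j$ there, because a link of core $3a_j$ connects the rail to $1/3$. Between consecutive points of $C_{a_j}\cup\{1/2\}$, the rail meets no ordinary comb except the links of core $2a_j$, so $\psi$ is affine along it. By antisymmetry, $\psi$ has no kink at $1/2$ either. The points of $C_{a_j}$ are even teeth of the rail, and (d) follows.
\end{proof}

Let $Q$ be the matrix of the quadratic part of \eqref{eq:E}. Let the weights converge to those of Lemma~\ref{lem:network}, and let $h_*$ and the $h_j$ stay bounded. All entries of $Q^{-1}$ are $O(1/\lambda)$. If $v=(v_\ell,v_y)$ with $v_y$ supported on $V$, then $(\ell,y)=Q^{-1}v$ satisfies
\begin{equation}\label{eq:inverse}
\begin{aligned}
\ell&=m_0\lambda^{-5}\bigl[(1+o(1))v_\ell+O(\lambda^{-2})\|v_y\|\bigr],\\
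y|_V&=\lambda^{-2}\bigl[Gv_y+o(1)\|v_y\|\bigr]+O(\lambda^{-7})|v_\ell| .
\end{aligned}
\end{equation}
To see this, minimize over the teeth outside $V$. The $y$-terms of the ground and the masters become $4\lambda^5y(1/2)^2/m_0+O(\lambda)\|y\|^2$. So the $y$-block has inverse $\lambda^{-2}(G+o(1))$. The coefficient of $\ell^2$ is $(1+o(1))\lambda^5/m_0$, and the terms mixing $\ell$ and $y$ are $O(1)$. Block inversion gives \eqref{eq:inverse}. The same estimates hold if further bounded forms in $\ell$ and $y|_V$ are added.

\subsection{The Idle Letter}
For a symmetric matrix $Z$ with $\|Z\|<1$, define the positive definite form
\[
\Omega_Z(\nu,\nu')=\nu^T\frac{I+Z^2}{I-Z^2}\,\nu+\nu'^T\frac{I+Z^2}{I-Z^2}\,\nu'-\nu^T\frac{4Z}{I-Z^2}\,\nu' .
\]
As Lemma~\ref{lem:words} will show, it describes a cycle that multiplies an incoming shift by $Z$ and reflects none of it.

\begin{lemma}\label{lem:idle}
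Let $h_*=\bar h/4$. For large $\lambda$ one can choose weights converging to those of Lemma~\ref{lem:network}, numbers $h_j$ converging to positive limits with sum at most $\bar h/4$, and $\kappa,\zeta,\mu^*=O(\lambda^{-2})$, such that the following hold.
\begin{itemize}
\item[\rm(a)] There are an invertible $U$ and $Z_0=\diag(\tau,\dots,\tau,\tau')$, with $0<\tau,\tau'<1/4$, such that $\chi_0(\mu,\mu')=-\Omega_{Z_0}(\nu,\nu')$, where $\nu=U(\mu-\mu^*)$ and $\nu'=U(\mu'-\mu^*)$.
\item[\rm(b)] Every other pattern $\alpha$ with $S=\emptyset$ has $\chi_\alpha(\mu^*,\mu^*)>0$.
\item[\rm(c)] There is a cyclic policy $\Pi$ of average cost $z$ that repeats the letter $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every letter is invariant under the reflection $y(x)\mapsto-y(1-x)$, which exchanges $p$ and $q$. Regard $p_j$ and $q_j$ as linear forms in $X$, and let $Q$ belong to the letter $0$. The quadratic part of $\chi_0$ is $-\mu^TW\mu-\mu'^TW\mu'-2\mu^T\Theta\mu'$, with the symmetric matrices
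\begin{equation}\label{eq:WT}
W=\diag\Bigl(\frac1{2h_j}\Bigr)+\bigl(p_i^TQ^{-1}p_j\bigr)_{ij},\qquad\Theta=\bigl(p_i^TQ^{-1}q_j\bigr)_{ij}.
\end{equation}

\paragraph{A repeated eigenvalue.}
For a small constant $a>0$, we solve
\begin{equation}\label{eq:pencil}
-\lambda^2\Theta_{ij}=aW_{ij}+\epsilon\qquad\text{for all }i,j .
\end{equation}
The unknowns are the $h_j$ and the weights of the links with cores $a'_ia'_j$. By \eqref{eq:inverse}, $-\lambda^2\Theta_{ij}\to\varphi_i(1-1/m_j)$ and $W\to\diag(1/(2h_j))$, locally uniformly in the unknowns. By Lemma~\ref{lem:network}(b), the limiting system has a nondegenerate solution, with $h_j=a/(2\varphi_j(1-1/m_j)-2\epsilon)$. Choose $a$ so that these sum to at most $\bar h/4$. By Brouwer's theorem, \eqref{eq:pencil} has solutions converging to this one.

Now $-W^{-1}\Theta$ has the eigenvalue $a\lambda^{-2}$ with multiplicity $k-1$, and one more positive eigenvalue of size $O(\lambda^{-2})$. Write them as $2\tau/(1+\tau^2)$ and $2\tau'/(1+\tau'^2)$. Simultaneous diagonalization gives $U$ with
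\[
W=U^T\frac{I+Z_0^2}{I-Z_0^2}\,U,\qquad-\Theta=U^T\frac{2Z_0}{I-Z_0^2}\,U .
\]

\paragraph{The policy $\Pi$.}
Set $\kappa=\lambda^{-2}(h_*\Delta_*)^2G(1/3,1/3)$. Repeating the letter $0$ with the same $X$ in every cycle has excess $E_0(X)+\sum_jh_j(p_j+q_j)^2$ per cycle. By \eqref{eq:E} and \eqref{eq:inverse}, the minimum over $X$ is $-\zeta+O(\lambda^{-2})$, uniformly for $|\zeta|\le1$. So it is zero for some $\zeta=O(\lambda^{-2})$, which we fix. The minimizer $X^*$ is $o(1)$ and thus defines the policy in (c). It satisfies
\begin{equation}\label{eq:Xstar}
\ell^*=O(\lambda^{-5}),\qquad y^*|_V=-\lambda^{-2}h_*\Delta_*(\psi+o(1)),\qquad p^*=q^* .
\end{equation}
Put $\mu_j^*=h_j(p_j^*+q_j^*)$. Then $X^*$ also attains the minimum in $\chi_0(\mu^*,\mu^*)$. Both $\chi_0$ and its gradient vanish at $(\mu^*,\mu^*)$, which proves (a).

\paragraph{Other choices of the bias item.}
For every pattern with $S=\emptyset$, \eqref{eq:E} and \eqref{eq:inverse} give
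\[
\chi_\alpha(\mu^*,\mu^*)=\kappa m_*-\zeta+\lambda^{-2}(h_*\Delta_*)^2\bigl[\,|e|\,G(1/3,1/3)-v_e^TGv_e+o(1)\bigr].
\]
Apart from the $o(1)$, the bracket equals $2G(1/3,2/3)-G(1/3,1/3)$ for $e=(0,1,0)$. This is negative by Lemma~\ref{lem:network}(c). For the other seven vectors $e$ it is one of $0$, $2G(1/3,2/3)$, $G(1/3,1/3)$, and $3G(1/3,1/3)$, all nonnegative. Since $\chi_0(\mu^*,\mu^*)=0$, part (b) follows when $e\ne(0,1,0)$.

\paragraph{Other choices of the bridges.}
Let $e=(0,1,0)$ and $O\ne\{1,\dots,k\}$. At $(\mu^*,\mu^*)$, the function minimized in \eqref{eq:chi} exceeds that of the letter $0$ by
\[
\sum_{j\notin O}h_j\Bigl[Y_j^{\rm even}(y)-Y_j^{\rm odd}(y)+(p_j+q_j-\mu^*_j/h_j)^2\Bigr].
\]
Here $Y_j^{\rm even}$ and $Y_j^{\rm odd}$ are the cyclic sums of squared increments over the even and the odd teeth of rail $j$. By Lemma~\ref{lem:network}(d), each odd increment of $\psi$ is the mean of two consecutive even increments, and the even increments are not all equal. Hence $Y_j^{\rm even}(\psi)>Y_j^{\rm odd}(\psi)$. At $X^*$ the displayed difference is therefore at least a positive constant times $\lambda^{-4}$. Its gradient there is $O(\lambda^{-2})$ and is supported on $V$. By \eqref{eq:inverse}, moving away from $X^*$ gains only $O(\lambda^{-6})$. This completes (b).
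\end{proof}

\subsection{The Other Letters}
Given the data of Proposition~\ref{prop:realize}, put
\[
Z_\sigma=\diag(\tau M_\sigma,\tau'),\qquad\hat u_\sigma=(u_\sigma,0),\qquad b_\sigma=(I+Z_\sigma)^{-1}\hat u_\sigma .
\]
We take $\delta\le1$, so that $\|Z_\sigma\|\le1/2$. Throughout, $\nu=U(\mu-\mu^*)$.

\begin{lemma}\label{lem:letters}
For large $\lambda$, and then for small $\beta>0$, there is $\gamma_1>0$ such that the following holds for all small $\delta$. From the $M_\sigma$ and $u_\sigma$ one can compute positive algebraic coefficients of the switches such that
\begin{equation}\label{eq:letter}
\chi_\sigma(\mu,\mu')=-b_\sigma^T\hat u_\sigma+2b_\sigma^T(\nu+\nu')-\Omega_{Z_\sigma}(\nu,\nu')\qquad(0\le\sigma\le r),
\end{equation}
and such that $\chi_\alpha(\mu^*,\mu^*)\ge\gamma_1$ for every pattern $\alpha$ that is not a letter. Moreover, $h_{\sigma f}=O(\beta)$ and $K_{\sigma f}/h_{\sigma f}=\Delta_f+o(1)$.
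\end{lemma}

\begin{proof}
Add $\sum_f\xi_fD_f$ to $E_0$, for a small $\xi\in\RR^F$. The reflection symmetry is preserved. So, up to a constant, \eqref{eq:chi} at $(\mu^*+\mu,\mu^*+\mu')$ equals
\[
2b^T(\mu+\mu')-\mu^TW\mu-\mu'^TW\mu'-2\mu^T\Theta\mu' ,
\]
with $W$ and $\Theta$ symmetric. The map $\Psi(\xi)=(W,\Theta,b)$ is rational and takes values in a space of dimension $k(k+2)$. We have $b_j=p_j^TX(\xi)-\mu_j^*/(2h_j)$, where $X(\xi)$ is the minimizer at $(\mu^*,\mu^*)$.

\paragraph{The switches control all of $\Psi$.}
Let $g_f=\frac12\nabla D_f(X^*)$. Its $\ell$-component is $-\Delta_f(1+\ell^*)$, and its $y$-component is the linear form $(Y_{m_f+1}-Y_{m_f})(y^*,\cdot)=O(\lambda^{-2})$. At $\xi=0$ we have $\partial X/\partial\xi_f=-Q^{-1}g_f$. Write $Y^f=Y_{m_f+1}-Y_{m_f}$. Differentiating \eqref{eq:WT} and $b$, and using \eqref{eq:inverse} and \eqref{eq:Xstar}, we get
\[
\lambda^4\frac{\partial W_{ij}}{\partial\xi_f}\to-Y^f(\varphi_i,\varphi_j),\qquad
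\lambda^4\frac{\partial\Theta_{ij}}{\partial\xi_f}\to Y^f(\varphi_i,\tilde\varphi_j),\qquad
\lambda^4\frac{\partial b_j}{\partial\xi_f}\to h_*\Delta_*Y^f(\varphi_j,\psi).
\]
In the last limit, the $\ell$-component of $g_f$ contributes only $O(\lambda^{-5})$ to the derivative. By Lemma~\ref{lem:network}(a), for large $\lambda$ the derivative of $\Psi$ at $0$ is onto. Its kernel contains a vector $\bar\xi$ that converges, as $\lambda\to\infty$, to a vector with positive entries.

Hence the level set $\{\Psi=\Psi(0)\}$ contains a smooth curve $\xi(t)=t\bar\xi+O(t^2)$. Put $\xi^\sigma=\xi(\sigma\beta)$ and
\[
h_{\sigma f}=\xi_f^\sigma-\xi_f^{\sigma-1}=\beta\bar\xi_f+O(\beta^2)>0 .
\]
All letters now have the same function $\chi$, up to constants. Here and below, the constants in $O(\beta^2)$ and $O(\beta^3)$ may depend on $\lambda$.

\paragraph{The switches act together.}
Put $K_{\sigma f}=h_{\sigma f}(\theta_\sigma\Delta_f-D_f(X^*))$. Choose $\theta_1,\dots,\theta_r$ in turn so that $\chi_\sigma(\mu^*,\mu^*)=0$ for every letter. Let $\|g\|_Q^2=g^TQ^{-1}g$. By \eqref{eq:D}, a pattern $\alpha$ that differs from the letter $0$ only in $S$ has
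\[
\chi_\alpha(\mu^*,\mu^*)=\sum_{(\sigma,f)\in S}h_{\sigma f}\theta_\sigma\Delta_f-\Bigl\|\sum_{(\sigma,f)\in S}h_{\sigma f}\,g_f\Bigr\|_Q^2+O(\beta^3).
\]
With $w=\sum_f\bar\xi_f\Delta_f$, the conditions on the letters give $\theta_\sigma=\beta(2\sigma-1)\|\sum_f\bar\xi_fg_f\|_Q^2/w+O(\beta^2)$. By \eqref{eq:inverse},
\[
g_f^TQ^{-1}g_{f'}=m_0\lambda^{-5}(\Delta_f\Delta_{f'}+o(1)).
\]
Let $s_\sigma=\sum_{f:(\sigma,f)\in S}\bar\xi_f\Delta_f/w$, which lies in $[0,1]$. Then
\[
\lim_{\beta\to0}\beta^{-2}\chi_\alpha(\mu^*,\mu^*)=m_0\lambda^{-5}w^2\Bigl[\sum_\sigma(2\sigma-1)s_\sigma-\Bigl(\sum_\sigma s_\sigma\Bigr)^2+o(1)\Bigr].
\]
Apart from the $o(1)$, the bracket equals
\[
\sum_\sigma s_\sigma(1-s_\sigma)+2\sum_{\sigma'<\sigma}s_\sigma(1-s_{\sigma'}).
\]
This vanishes only if $(s_\sigma)$ has the form $(1,\dots,1,0,\dots,0)$, that is, only if $\alpha$ is a letter. For the finitely many other sets $S$ it has a positive limit as $\lambda\to\infty$. So $\chi_\alpha(\mu^*,\mu^*)>0$ for those sets, once $\lambda$ is large and $\beta$ is small. For patterns with other $e$ or $O$, the same inequality follows from Lemma~\ref{lem:idle}(b) as $\beta\to0$. Fix such a $\beta$, and let $2\gamma_1$ be the least of these positive values. Since $-D_f(X^*)=\Delta_f+o(1)$, the claim on $K_{\sigma f}/h_{\sigma f}$ holds as well.

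\paragraph{Inserting the matrices.}
As $\delta\to0$, the triple $(W,\Theta,b)$ required by \eqref{eq:letter} tends to $\Psi(0)$. The map $\Psi$ is a submersion at each $\xi^\sigma$. So an arbitrarily small change of $\xi^1,\dots,\xi^r$ achieves the required triples exactly, once $\delta$ is small. A small change of $\theta_1,\dots,\theta_r$, in this order, then gives the required constants. The switches keep positive coefficients, and the other patterns keep $\chi_\alpha(\mu^*,\mu^*)\ge\gamma_1$.

All quantities up to and including $\beta$ are independent of the input. They can be taken algebraic, because each is a point of a nonempty set defined by polynomial equations and inequalities with algebraic coefficients. The last step solves such a system in a fixed rational box, and an algebraic solution can be computed \citep{Tarski}.
\end{proof}

\subsection{The Cost Of A Word}

\begin{lemma}\label{lem:words}
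Let $(\sigma_t)_{t\in\ZZ}$ be a sequence of letters that is periodic or has finitely many nonzero terms. There are multipliers $\mu_t$, with $\|\nu_t\|=O(\delta)$ and periodic in the periodic case, at which the left side below is stationary in each $\mu_t$, and
\begin{equation}\label{eq:series}
\sum_t\chi_{\sigma_t}(\mu_{t-1},\mu_t)=\sum_t\sum_{t'>t}\tau^{t'-t-1}\,u_{\sigma_t}^TM_{\sigma_{t+1}}\cdots M_{\sigma_{t'-1}}u_{\sigma_{t'}} .
\end{equation}
In the periodic case, $t$ runs over one period on both sides.
\end{lemma}

\begin{proof}
Put $\bar b_t=b_{\sigma_t}+b_{\sigma_{t+1}}$. For $t\le t'$, put $\Gamma_{tt'}=Z_{\sigma_{t+1}}\cdots Z_{\sigma_{t'}}$ and $\Gamma_{t't}=\Gamma_{tt'}^T$, so that $\Gamma_{tt}=I$. Let $\nu_t=\frac12\sum_{t'}\Gamma_{tt'}\bar b_{t'}$. The series converges geometrically.

At any point with $\nu'=Z\nu$, direct calculation shows that $\frac12\nabla_\nu\Omega_Z=\nu$ and $\frac12\nabla_{\nu'}\Omega_Z=-\nu'$. The symmetric statement holds when $\nu=Z\nu'$. Apply this to the contribution of a single $\bar b_{t'}$ to the sequence $(\nu_t)$. Half the gradient of $\sum_t\Omega_{Z_{\sigma_t}}(\nu_{t-1},\nu_t)$ with respect to $\nu_t$ is then $0$ for $t\ne t'$, and $\bar b_{t'}$ for $t=t'$. By linearity and \eqref{eq:letter}, the sequence $(\nu_t)$ is stationary, and the left side of \eqref{eq:series} equals
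\[
-\sum_tb_{\sigma_t}^T\hat u_{\sigma_t}+\frac12\sum_{t}\sum_{t'}\bar b_t^T\Gamma_{tt'}\bar b_{t'} .
\]
In the double sum, the terms that pair letter $t$ with itself give $b_{\sigma_t}^T(I+Z_{\sigma_t})b_{\sigma_t}=b_{\sigma_t}^T\hat u_{\sigma_t}$, and they cancel the first sum. The terms that pair letter $t$ with a letter $t'>t$ give
\[
b_{\sigma_t}^T(I+Z_{\sigma_t})Z_{\sigma_{t+1}}\cdots Z_{\sigma_{t'-1}}(I+Z_{\sigma_{t'}})b_{\sigma_{t'}},
\]
which is the term in \eqref{eq:series}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}(b)]
Repeat periodically the word $\sigma w\sigma'$ followed by $N$ letters $0$. The right side of \eqref{eq:series} is $\tau^{|w|}u_\sigma^TM_wu_{\sigma'}+O(2^{-N})$, which is negative for large $N$. In cycle $t$, use the minimizer $X$ of \eqref{eq:chi} at $(\mu_{t-1},\mu_t)$. These minimizers are $o(1)$, so the order times keep their order and form a cyclic policy. Stationarity in $\mu_t$ says exactly that \eqref{eq:dual} holds with equality. Thus the excess per period is \eqref{eq:series}, and the policy costs less than $z$.
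\end{proof}

\section{No Other Policy Does Better}\label{sec:lower}

It remains to prove Proposition~\ref{prop:realize}(a). By \eqref{eq:finite}, we must show that every schedule has nonnegative excess.

An \emph{anchor} is a time at which all rigid items are ordered. A \emph{stretch} runs from one anchor to the next. For a tolerance $\eta>0$, a stretch is \emph{regular} if its order times and its rigid items form a cycle with $\|X\|_\infty\le\eta$. Otherwise it is \emph{irregular}. Its \emph{strain} is $\frac\lambda2\sum(g-1/m)^2$, where the sum runs over the gaps of all rigid items and $m$ is the count of the item.

\begin{lemma}\label{lem:rigid}
There is $\gamma_0>0$, depending only on the combs, such that the following holds for every $\eta>0$ and all large $\lambda$. An irregular stretch of length $T$, with $N$ order times not counting its right end, satisfies
\[
\text{\rm strain}+N-\rho T\ \ge\ \gamma_0(1+T).
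\]
\end{lemma}

\begin{proof}
Let $T_0=24(\rho+1)$ and $\gamma_0=1/(2T_0+2)$.

\paragraph{Short stretches.}
Let $T\le T_0$. We may assume that the strain is at most $\rho T_0+1$. Then all rigid gaps are $1/m+o(1)$, so $T$ is within $o(1)$ of a positive multiple of $1/m$ for every count $m$. By Lemma~\ref{lem:combs}(a), $T=t+o(1)$ for an integer $t\ge1$, and each rigid item is ordered within $o(1)$ of its teeth. Hence $N\ge\rho t$. Equality means that all common teeth are common order times and that there are no other order times. In that case $t=1$, since the stretch has no interior anchor, and the stretch is regular. So $N-\rho T\ge1-o(1)$, which suffices.

\paragraph{Long stretches.}
Let $T>T_0$. Spread the strain of each gap uniformly over the gap, and cut the stretch into windows $I$ with $T_0/2\le|I|\le T_0$. It suffices to show that each window contributes at least $|I|/2$.

Suppose that this fails along a sequence $\lambda\to\infty$. Then the strain in the window is bounded. Gaps inside the window are $1/m+o(1)$, and no gap overlaps the window in length more than $2/m$. Translate the window to start at $0$ and pass to a subsequence. Away from the first and last two time units, the order times of each rigid item then converge to a translate of its comb.

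By Lemma~\ref{lem:combs}(b), either the translates have at least $\rho+1$ points modulo $1$, or they have $\rho$ points and a common point. In the second case, each common point is the limit of at least two distinct order times, because there is no anchor. In both cases the window contains at least $(\rho+1)(|I|-6)\ge\rho|I|+|I|/2$ order times, a contradiction.
\end{proof}

We now fix $\bar h=\gamma_0/4$. The tolerance $\eta$ is chosen after the limiting values of the $h_j$, and before $\lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:realize}(a)]
Take any schedule. We remove the possible irregularities one after another.

\paragraph{Irregular stretches.}
Order every light item at both ends of every irregular stretch. This creates no new order time. Since $K_i\le H_i$ for light items, it costs at most $2\bar h$ per irregular stretch.

A light item has $c_i(g)\ge-\pi_ig\ge-H_ig$. A rigid item has $c_i(g)=H_i(g-1/m)^2+o(1)$ with $H_i\ge\lambda$, where the $o(1)$ is a constant caused by splitting off the switches. Hence $c_i(g)\ge\frac\lambda2(g-1/m)^2-o(1)g$. By Lemma~\ref{lem:rigid}, an irregular stretch now has excess at least $\gamma_0(1+T)-(\bar h+o(1))T\ge2\bar h$, which pays for the added orders.

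It remains to show that each maximal run of regular cycles has nonnegative excess. All items are ordered at both ends of such a run. Its order times correspond to points of $\cN$, and we call the distance between two such points the \emph{nominal} length of the gap. A gap of nominal length $g$ has actual length $g+O(\eta)(1+g)$.

\paragraph{The bias item and the switches.}
For such an item, $c_i(g)=H_i(P(g)+o(1))$, up to a multiple of $g$ that does not affect the comparison of plans with the same endpoints. Consider the part of its plan between two consecutive orders at anchors. If this part does not follow the pair, then by Lemma~\ref{lem:combs}(c) it costs at least $H_i(\gamma-O(\eta)-o(1))\sum(1+g)^2$, in terms of nominal lengths. Following the lower comb instead costs at most $H_i(O(\eta)+o(1))\sum g$ and uses only existing order times. For small $\eta$ this is cheaper. We may therefore assume that these items follow their pairs throughout the run.

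\paragraph{The bridges.}
Call a gap of bridge $j$ \emph{bad} if its nominal length is not $2/m_j$. Call a cycle \emph{clean} if no bad gap meets its interior. By Lemma~\ref{lem:combs}(d), a clean cycle has a pattern, and the gaps that cross its ends are as described before \eqref{eq:dual}.

The nominal length of a bad gap differs from $2/m_j$ by at least a fixed amount. Share its reduced cost $h_j(g-2/m_j)^2$ equally among the cycles that it meets. For small $\eta$, each of them receives at least a positive constant $2\gamma_2$, which does not depend on $\eta$ or $\lambda$. Split each gap that crosses an end of a clean cycle by \eqref{eq:dual}. Use the multiplier $\mu^*$ unless both adjacent cycles are clean and are letters. Drop the remaining gaps of bridges that meet no clean cycle, whose reduced costs are nonnegative.

A cycle that is not clean receives a share of at least $2\gamma_2$, and its other terms add up to at least $-O(\eta)-o(1)$. So it is charged at least $\gamma_2$. A clean cycle that is not a letter is charged at least $\chi_\alpha(\mu^*,\mu^*)\ge\gamma_1$.

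\paragraph{Blocks of letters.}
Consider a maximal block of consecutive letters. Extend it in both directions by letters $0$, and take the multipliers of Lemma~\ref{lem:words}. By hypothesis, the right side of \eqref{eq:series} is nonnegative. Each added letter has $\chi_0\le0$, so the terms of the block itself have a nonnegative sum. Resetting the two outermost multipliers to $\mu^*$ changes this sum by $O(\delta^2)$, by \eqref{eq:letter}. With these multipliers, the block is charged at least $-O(\delta^2)$, where the constant does not depend on the length of the block.

The last cycle of the run is not a letter, because the bridges are ordered at its right end. So every block is followed by a cycle that is charged at least $\min(\gamma_1,\gamma_2)$. For small $\delta$, this covers the deficit of the block. The run has nonnegative excess, and hence $\OPT\ge z$. By Lemma~\ref{lem:idle}(c), the policy $\Pi$ costs $z$, whatever the coefficients of the switches. It is therefore optimal.
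\end{proof}

This completes the proof of Proposition~\ref{prop:realize}, and with it the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conclusion}

The literature on joint replenishment has long settled for restricted classes of policies or for approximations. Theorem~\ref{thm:main} shows that some such concession is necessary. For algebraic data, there is no effectively checkable condition that characterizes optimal cyclic policies, and no computable bound on the cycles that have to be examined. This is consistent with the approximation schemes of \citet{Segev23,Segev25}. In our instances, the gain over $\Pi$ decays exponentially with the length of the simulated computation.

Two questions remain. The first is whether the theorem holds for rational coefficients. Irrational numbers enter our proof through the polynomial equations of Section~\ref{sec:tuning}. Their solutions cannot be rounded, because an error in the first cycle of a word would outweigh the signal that arrives at the last one. The second question is the smallest number of items for which the problem is undecidable. We have made no attempt to reduce it.

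The source of the difficulty is simple. Quadratic holding costs make order times respond linearly to one another, and the joint ordering cost decides which of them are coupled. Other continuous-time models of lot sizing and cyclic scheduling share both features, and the same approach may apply to them.

\appendix
\section*{Appendix: Construction Of The Combs}

We prove Lemma~\ref{lem:combs}. Let $R$ be the number of combs, and let $g_0$ be the largest core. Call two combs \emph{coupled} if at least one of them is a master. Give each set of two coupled combs its own prime larger than $R^2(g_0+1)$. Let $s_i$ be the core of comb $i$ (or $1$, for a master) multiplied by the primes of all couplings that involve it.

\paragraph{The counts, and part (a).}
We seek counts $m_i=s_ir_i$ whose cofactors $r_i$ are pairwise coprime and coprime to all the $s_i$. A \emph{group} is the bias pair, a switch pair, or a single other comb. Treat the groups one at a time, making the cofactors avoid the finitely many primes used so far. Make each count more than twice as large as the counts of earlier groups.

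This is clearly possible for a single comb. For a pair with difference $d\in\{1,3\}$ we have $\gcd(s,s')=d$, and we need $(s/d)r+1=(s'/d)r'$. The solutions are $r=r_0+(s'/d)t$ and $r'=r_0'+(s/d)t$, and they are coprime. A prime dividing $ss'/d^2$ excludes one residue class of $t$. Any other prime is odd, since exactly one of $s,s'$ is even, and it excludes at most two classes. The Chinese remainder theorem gives suitable counts $m_i^0$.

Next, choose positive multiples $N_i$ of $\prod s_i$ that are equal within groups and distinct between groups, with $|N_i/N_j-1|<1/(7R)$. Put $m_i=m_i^0+N_i\,n$, where $n$ is a large multiple of all the $s_i$ and of all the numbers $N_jm_i^0-N_im_j^0$ with $i\ne j$. These numbers are nonzero by construction. In this appendix, $O(\cdot)$ refers to $n\to\infty$.

A prime that divides two cofactors, or a cofactor and some $s_i$, must divide $n$. It then divides the corresponding old cofactors, which is impossible. Hence $\gcd(m_i,m_j)=\gcd(s_i,s_j)$. The three masters have no common factor, and (a) follows.

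\paragraph{Part (b).}
Modulo $1$, translates of $C_m$ and $C_{m'}$ have either $0$ or $\gcd(m,m')$ common points. Let $\Sigma$ be the sum of the primes of all couplings. In the untranslated system, two coupled combs with prime $p$ share $p-1$ nonzero points, and these sets of points are disjoint. So $\rho\le\sum m_i-\Sigma+R^2$.

If the translates of two coupled combs are disjoint, then by Bonferroni's inequality the union has more than $\sum m_i-\Sigma+R^2(g_0+1)-R^2g_0\ge\rho$ points. Otherwise, the three masters and any fourth comb intersect pairwise. By the Chinese remainder theorem for arbitrary moduli, they have a common point. The masters have only one common point modulo $1$, so all translates contain it. The union is then a translate of $\cN$.

\paragraph{Part (c).}
Fix a pair $m<m'=m+d$. Call a point of $C_m\cup C_{m'}$ \emph{native}, and call the other combs \emph{foreign}. For a foreign count $\tilde m$ and $1\le i\le2R$, the number $3i\tilde m/m$ converges to a non-integer. Hence, for a constant $c>0$,
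\begin{equation}\label{eq:apart}
i/m\ \text{ is at distance at least }c/n\text{ from }C_{3\tilde m}\qquad(1\le|i|\le2R).
\end{equation}

Consider closed walks in $\cN$ modulo $1$, with steps of arbitrary positive length, and let a step of length $g$ cost $P(g)$. We claim that a simple closed walk of nonpositive cost follows the pair. Such a walk has at most $\rho=O(n)$ steps, and $P\ge-\Delta^2/4=-O(n^{-4})$. So every step has $P(g)\le O(n^{-3})$, and hence length $1/m+O(n^{-3/2})$.

Unroll the walk. Among any $R+1$ consecutive points, two lie on a common comb, and by \eqref{eq:apart} that comb is not foreign. So consecutive native points $x<x'$ of the walk are $j\le R$ steps apart. We show that these $j$ steps have positive cost, unless they are a single step that follows the pair.

Suppose $j=1$. All native points, as well as $1/m$ and $1/m'$, are multiples of $\Delta=1/m-1/m'$. So $P(x'-x)\ge0$, with equality only if $x'-x$ is $1/m$ or $1/m'$. In that case the step joins consecutive teeth of the corresponding comb, because neither length is a multiple of the other.

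Suppose $j\ge2$. By convexity the cost is at least $jP((x'-x)/j)$, so we may assume that $j/m'\le x'-x\le j/m$. If $x$ and $x'$ lie on the same comb of the pair, this lower bound is zero. The cost is then positive, since equal steps would make the intermediate points native.

Otherwise there are teeth $a/m$ and $a'/m'$ at distance at most $j\Delta$, one of which is $x$. Then $|am'-a'm|\le jd$, that is, $|a/m-(a'-a)/d|\le j/m$. So $x=x_0+i/m+O(n^{-2})$, where $x_0\in C_d$ and $|i|\le R$. The next point of the walk lies on a foreign comb $C_{\tilde m}$, within $O(n^{-3/2})$ of $x_0+(i+1)/m$. By \eqref{eq:apart}, $i+1=0$. That point and $x_0$ both lie in $C_{3\tilde m}$, so they coincide, and the point is native. This contradiction proves the claim.

Now fix $n$. Only finitely many simple closed walks have steps below any given length, and $P(g)/(1+g)^2\to1$ as $g\to\infty$. So there is $\gamma'>0$ such that every simple closed walk that does not follow the pair has $\sum P(g)\ge\gamma'\sum(1+g)^2$.

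A sequence as in (c) decomposes, modulo $1$, into simple closed walks. Those that follow the pair pass through $0$, so there is at most one of them. It has cost zero, and its sum $\sum(1+g)^2$ is bounded. If the sequence does not follow the pair, at least one other walk is present, and (c) follows with a smaller constant.

\paragraph{Part (d).}
A translate of $\frac2{m_j}\ZZ$ that meets rail $j$ consists of its even teeth or of its odd teeth. Any translate has $m_j/2$ points modulo $1$, and each other comb $C_m$ contains at most $\gcd(m,m_j)=O(1)$ of them. For large $n$, therefore, a translate that misses rail $j$ is not contained in $\cN$. \qed

\end{document}
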